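\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\COA}{\mathcal{C}(\Sigma_A)}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Lyapunov spectra for KMS states without inducing]{Perron--Frobenius operators of Kleinian groups and Lyapunov spectra for KMS states without inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kesseb\"ohmer, Stadlbauer and Stratmann that the Lyapunov spectrum of an essentially free Kleinian group is realised by an analytic family of KMS states on its Cuntz--Krieger algebra. A single estimate for the Perron--Frobenius operator on Lipschitz functions replaces inducing, countable Markov shifts and multifractal analysis, and it applies equally to groups with and without parabolic elements. The dimension formula follows by packing balls around an orbit. We also show that the assertion of the original theorem about the end points of the spectrum cannot hold literally, and we prove the limit statement which takes its place.
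\end{abstract}
\maketitle

\section{Introduction}

KMS states describe thermal equilibrium for a time evolution on a $C^*$--algebra. On a Cuntz--Krieger algebra $\OA$ every continuous potential on the underlying subshift $(\Sigma_A,\theta)$ generates such an evolution, and its KMS states are governed by the eigenmeasures of a Perron--Frobenius operator. If the subshift codes the limit set of a Kleinian group, then these states carry geometric information.

Let $G$ be an essentially free Kleinian group, possibly with parabolic elements. Let $T$ be its Bowen--Series map, $\pi$ the coding map, $J:=\log|T'|\circ\pi$, and let $p(s)$ be the pressure of $-sJ$. Kesseb\"ohmer, Stadlbauer and Stratmann \cite[Theorem 4.1]{KSS} considered the potentials $J_s:=sJ+p(s)$ and their normalised versions $I_s$. They found a real analytic function $s$ on a maximal interval $(\alpha_-,\alpha_+)$ such that there is exactly one $(I_{s(\alpha)},1)$--KMS state $\sigma_{s(\alpha)}$. Its restriction $m_{s(\alpha)}$ to $\COA$ is an invariant weak Gibbs measure, and
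\[
\sigma_{s(\alpha)}(J)=\alpha,\qquad
\dim_H\bigl(m_{s(\alpha)}\circ\pi^{-1}\bigr)=\frac{\sigma_{s(\alpha)}(J_{s(\alpha)})}{\sigma_{s(\alpha)}(J)}.
\]
Their proof has two cases. Without parabolic elements it rests on the multifractal formalism for expanding maps. With parabolic elements it passes to an induced map with infinitely many branches, takes analyticity and the dimension formula from \cite{KS} and uniqueness from \cite{MU}, and returns to $T$ through a refinement of Kac's formula. Inducing is also the route to analyticity in the more recent work of Jaerisch and Takahasi \cite{JT} on Fuchsian groups.

The goal of this paper is to prove the theorem with none of these tools (see Theorem \ref{main}). Composing a function with an inverse branch of $T^n$ multiplies its Lipschitz constant by the derivative of that branch. Hence, on functions which are Lipschitz for the metric of the sphere, the operator $\LL_{-sJ}$ has essential spectral radius at most $e^{p(s+1)}$. The number $e^{p(s)}$ is therefore an isolated eigenvalue whenever
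\[
p(s+1)<p(s),
\]
and this turns out to be exactly the range of $s$ in which $I_s$ exists. Cusps play no role in the argument. Beyond the basic properties of $\OA$ and of the coding, we use two general results on operators (Hennion's theorem and the perturbation of a simple eigenvalue), Birkhoff's theorem and the mass distribution principle.

One clause of the original statement needs a correction. For groups without parabolic elements it asserts that the end points $\alpha_\pm$ may be included. However, these correspond to $s=\mp\infty$, and no invariant weak Gibbs measure has Lyapunov exponent $\alpha_\pm$ (see Remark (1) in Section \ref{sec4}). Using standard entropy theory, we show that invariance and both displayed formulae do extend to the end points, for limits of the states $\sigma_{s(\alpha)}$.

The comparison of the essential spectral radius with a translate of the pressure is not new. The closest work is that of Bomfim and Carneiro \cite{BC}, who derive it from \cite{CL} and use it to obtain a spectral gap up to the phase transition for local diffeomorphisms of the circle. For earlier spectral results in the presence of indifferent fixed points see \cite{PS} and \cite{HI}. What we add is that for Kleinian groups, in any dimension and with cusps of any rank, one identity for M\"obius maps yields this comparison and also the dimension formula.

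In Section \ref{sec2} we reprove the correspondence between KMS states and eigenmeasures (\cite{KP}, \cite{Ex}, \cite{KR}, \cite{KSS}) in the case we need. That absence of atoms suffices for it was observed by Kumjian and Renault \cite{KR}. Section \ref{sec3} contains the geometry and the spectral argument, and Section \ref{sec4} the proof of the theorem.

\section{Cuntz--Krieger algebras, normalised potentials and KMS states}\label{sec2}

Let $A$ be a primitive $0$--$1$ matrix over a finite alphabet with at least two letters, and let $(\Sigma_A,\theta)$ be its one--sided subshift. We write $\W^n$ for the set of admissible words of length $n$, $[w]$ for the cylinder of $w$, and $x|n:=x_0\ldots x_{n-1}$. A \emph{potential} is a real function $f\in\COA$, and $f^{(n)}:=\sum_{k=0}^{n-1}f\circ\theta^k$. All terms $o(n)$ are uniform in the points and words involved. Uniform continuity of $f$ gives
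\begin{equation}\label{dist}
f^{(n)}(x)-f^{(n)}(y)=o(n)\quad\text{if } x|n=y|n,
\end{equation}
and we shall need no other distortion estimate. The Perron--Frobenius operator and the pressure of $f$ are
\[
\LL_f\psi(x):=\sum_{\theta y=x}e^{f(y)}\psi(y),\qquad
P(f):=\lim_{n\to\infty}\frac1n\log\sum_{w\in\W^n}\sup_{[w]}e^{f^{(n)}}.
\]
Evaluating $\LL_f^n\1$ at one point of each cylinder $[j]$ and using (\ref{dist}), we find
\begin{equation}\label{radius}
\|\LL_f^n\1\|_\infty=e^{nP(f)+o(n)}.
\end{equation}
For $\psi\in\COA$ we record a consequence of (\ref{radius}) and a consequence of primitivity.
\begin{itemize}
\item[(P1)] If $\psi>0$ and $\LL_f\psi\le c\psi$, then $e^{P(f)}\le c$, with equality if $\LL_f\psi=c\psi$.
\item[(P2)] If $\psi\ge0$ and $\psi\not\equiv0$, then $\LL_f^n\psi>0$ everywhere for large $n$.
\end{itemize}

A potential $H$ is \emph{normalised} if $\LL_{-H}\1=\1$. The set $\Fix(\LL_{-H}^*)$ of probability measures fixed by the dual operator is then non--empty, by the Schauder--Tychonoff theorem. A probability measure $m$ is a \emph{weak $(-H)$--Gibbs measure} if
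\[
m[x|n]=e^{-H^{(n)}(x)+o(n)}\quad\text{for all }x\in\Sigma_A.
\]
Such a measure has full support.

\begin{fact}[\textbf{Weak Gibbs property}]\label{gibbs}
Let $H$ be normalised. Then there is $c>0$ such that $H^{(n)}\ge cn$ for large $n$. Each $m\in\Fix(\LL^*_{-H})$ is a $\theta$--invariant weak $(-H)$--Gibbs measure. If $\Fix(\LL^*_{-H})=\{m\}$, then $m$ is ergodic.
\end{fact}

\begin{proof}
Choose $N$ such that every point has at least two preimages under $\theta^N$. Then $\LL_{-H}^N\1=\1$ forces $H^{(N)}>0$, and the first claim follows by compactness. Invariance follows from $\LL_{-H}(f\circ\theta)=f$. By (P2) we have $m[j]>0$ for all letters $j$. So for $w=x|n$, (\ref{dist}) gives
\[
m[w]=m(\LL_{-H}^n\1_{[w]})=\int_{\theta^n[w]}e^{-H^{(n)}(wy)}\,dm(y)=e^{-H^{(n)}(x)+o(n)}.
\]
Finally, if $Y=\theta^{-1}Y$ and $m(Y)>0$, then $\LL_{-H}(\1_Yf)=\1_Y\LL_{-H}f$. Hence the conditional measure $m(\,\cdot\,|Y)$ is fixed as well, and uniqueness gives $m(Y)=1$.
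\end{proof}

The algebra $\OA$ of \cite{CK} is the universal $C^*$--algebra generated by partial isometries $S_j$ with $\sum_jS_jS_j^*=1$ and $S_i^*S_i=\sum_jA_{ij}S_jS_j^*$. Put $S_w:=S_{w_0}\cdots S_{w_{n-1}}$. We recall its standard properties (see \cite{CK} and \cite[Section 3]{Ex}). It contains $\COA$, with $S_wS_w^*=\1_{[w]}$ and $S_w^*S_w=\1_{\theta^n[w]}$. We have $S_i^*S_j=0$ for $i\neq j$, and $\sum_jS_j^*fS_j=\LL_0f$ for $f\in\COA$. The elements $S_vS_w^*$ with $|v|,|w|\ge2$ span a dense subspace, and there is a conditional expectation $E:\OA\to\COA$ with $E(S_vS_w^*)=\delta_{v,w}\1_{[w]}$.

A potential $H$ defines the gauge action $\tau^t(S_j):=e^{itH}S_j$, which fixes $\COA$ pointwise. The $*$--algebra generated by $\COA$ and the $S_j$ is dense, is invariant, and consists of entire elements. A state $\sigma$ is an \emph{$(H,1)$--KMS state} if and only if $\sigma(YX)=\sigma(X\tau^{i}(Y))$ for all $Y$ in this $*$--algebra and all $X\in\OA$ (see \cite[Section 5.3.1]{BR}). The $Y$ which satisfy this for all $X$ form an algebra, so the condition reduces to
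\begin{equation}\label{kms}
\sigma(fX)=\sigma(Xf),\qquad \sigma(S_jX)=\sigma(Xe^{-H}S_j)
\end{equation}
for all $f\in\COA$, all $j$ and all $X\in\OA$. Indeed, taking adjoints in the second identity and then using the first gives the remaining relation $\sigma(S_j^*X)=\sigma(e^HXS_j^*)=\sigma(XS_j^*e^H)$.

\begin{fact}[\textbf{KMS states and eigenmeasures}]\label{corr}
If $H$ is normalised, then restriction to $\COA$ is a bijection from the set of $(H,1)$--KMS states onto $\Fix(\LL_{-H}^*)$.
\end{fact}

\begin{proof}
Let $\sigma$ be a KMS state with restriction $m$. Then $m$ is fixed, since
\[
m(f)=\sum_j\sigma(S_jS_j^*f)=\sum_j\sigma(S_j^*fe^{-H}S_j)=m(\LL_{-H}f).
\]
For injectivity we show that $\sigma=m\circ E$, that is, $\sigma(X)=0$ for $X=S_vS_w^*$ with $v\ne w$. We may assume $|v|\le|w|$. For $n>|w|$, the first identity in (\ref{kms}) gives
\[
\sigma(X)=\sum_{u\in\W^n}\sigma(\1_{[u]}X\1_{[u]}).
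\]
A term can be non--zero only if $S_u^*S_vS_w^*S_u\ne0$, which requires $u=vu'=wu''$ with $u''$ a prefix of $u'$. Then $|v|<|w|$, and $u$ is determined by its prefix $w$ and the recursion $u_{k+|w|}=u_{k+|v|}$. So at most one term survives, and $|\sigma(X)|\le\max_{u\in\W^n}m[u]$. This tends to $0$ by Fact \ref{gibbs}.

Conversely, let $m\in\Fix(\LL_{-H}^*)$. The state $\sigma:=m\circ E$ satisfies the first identity in (\ref{kms}). The map $Y\mapsto\sum_kS_k^*YS_k$ commutes with $E$, as one sees on the elements $S_vS_w^*$. Hence
\[
\sum_k\sigma(S_k^*Ye^{-H}S_k)=m(\LL_{-H}E(Y))=\sigma(Y).
\]
For $Y=S_jX$ this reads $\sigma(S_jX)=\sigma(S_j^*S_jXe^{-H}S_j)$. Moving the function $S_j^*S_j$ to the right end and using $S_jS_j^*S_j=S_j$, we obtain the second identity.
\end{proof}

\section{Perron--Frobenius operators associated with Kleinian groups}\label{sec3}

Let $G$ be a non--elementary Kleinian group acting on the unit ball of $\R^{d+1}$, with limit set $L(G)\subset\Sd$. We assume that $G$ is \emph{essentially free}: it has a finite--sided Poincar\'e polyhedron such that the generators belonging to any two faces which meet inside the ball commute. The theorem is formulated in terms of the Bowen--Series map $T$ of the radial limit set, constructed in \cite{SS} and recalled in \cite[Section 4]{KSS}. From this setting we use only the following.
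\begin{itemize}
\item[(T1)] $T$ is a topologically mixing Markov map for a finite partition into non--empty sets $a_i$, and on $a_i$ it agrees with an element $g_i\in G$. Thus $g_i(a_i)=\bigcup_{A_{ij}=1}a_j$ for a primitive matrix $A$.
\item[(T2)] The coding map $\pi:\Sigma_A\to L(G)$ is continuous and onto, and $\pi(\theta x)=g_{x_0}(\pi x)$. We put $J(x):=\log|g_{x_0}'(\pi x)|$.
\item[(T3)] If $G$ has no parabolic elements, then $T$ is expanding, so that $J^{(N)}>0$ for some $N$. This is needed only for the end points.
\end{itemize}

For $w\in\W^n$ let
\[
\gamma_w:=g_{w_0}^{-1}\cdots g_{w_{n-1}}^{-1},\qquad z_w:=\gamma_w(0),\qquad r_w:=1-|z_w|.
\]
If $wy\in\Sigma_A$, then $\pi(wy)=\gamma_w(\pi y)$ and $|\gamma_w'(\pi y)|=e^{-J^{(n)}(wy)}$. Each set $\pi[j]$ contains a $G$--image of every $\pi[i]$, and is therefore infinite. Recall from \cite[Chapter 1]{Ni} that every $\gamma\in G$ satisfies $|\gamma'(0)|=1-|\gamma(0)|^2$ and
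\begin{equation}\label{mob}
|\gamma\xi-\gamma\eta|^2=|\gamma'(\xi)|\,|\gamma'(\eta)|\,|\xi-\eta|^2\qquad(|\xi|,|\eta|\le1).
\end{equation}
The next lemma does for us the work of Sullivan's shadow lemma \cite{Su}. All balls $B(z,r)$ are Euclidean.

\begin{lem}\label{orbit}
The following hold.
\begin{enumerate}
\item For $x\in\Sigma_A$ we have $|\pi x-z_{x|n}|\le2e^{-J^{(n)}(x)}$ and $r_{x|n}=e^{-J^{(n)}(x)+o(n)}$.
\item There is $C>0$ such that for all $n$, all $\xi\in\Sd$ and all $R>0$,
\[
\sum_{w\in\W^n,\ |z_w-\xi|\le R}r_w^{d+1}\le CR^{d+1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w=x|n$, $\gamma=\gamma_w$ and $q=e^{-J^{(n)}(x)}$. For $\xi\in\Sd$, (\ref{mob}) with $\eta=0$ gives
\begin{equation}\label{near}
|\gamma\xi-z_w|^2\le2r_w|\gamma'(\xi)|.
\end{equation}
Since $r_w\le|\gamma\xi-z_w|$, it follows that $r_w\le|\gamma\xi-z_w|\le2|\gamma'(\xi)|$. The choice $\xi=\pi(\theta^nx)$ yields both upper bounds. Now take $\xi,\eta\in\pi[x_n]$ realising the diameter of this set. By (\ref{dist}), (\ref{mob}) and (\ref{near}),
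\[
qe^{o(n)}=|\gamma\xi-\gamma\eta|\le|\gamma\xi-z_w|+|\gamma\eta-z_w|\le\sqrt{r_wq}\;e^{o(n)},
\]
which is the lower bound for $r_w$.

(2) If $wj$ is admissible, then the $T$--itinerary of each point of $\gamma_w(a_j)$ begins with $w$. So $n$, $j$ and $\gamma_w$ determine $w$. As the stabiliser of $0$ is finite, the multiplicity of $w\mapsto z_w$ on $\W^n$ is bounded independently of $n$. By discreteness, distinct points of $G(0)$ are uniformly separated in the hyperbolic metric. Hence for some $c\in(0,1)$ the balls $B(z,c(1-|z|))$, $z\in G(0)$, are disjoint. Those with $|z-\xi|\le R$ lie in $B(\xi,2R)$, and we compare volumes.
\end{proof}

By part (1) of the lemma,
\[
p(s):=P(-sJ)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\W^n}r_w^s.
\]
So $p$ is convex and non--increasing. Primitivity and part (2) with $R=2$ give
\begin{equation}\label{signs}
p(0)>0\ge p(d+1).
\end{equation}
The continuous function $p(s+1)-p(s)$ is thus non--decreasing, non--positive, and negative at $0$. Hence there is $s_*\in(0,\infty]$ such that
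\begin{equation}\label{sstar}
p(s+1)<p(s)\ \text{ for }s<s_*,\qquad p(s)=p(s_*)\le0\ \text{ for }s\ge s_*.
\end{equation}

Following \cite{KSS} we define
\[
J_s:=sJ+p(s),\qquad I_s:=J_s+\chi_s-\chi_s\circ\theta,
\]
where the potential $\chi_s$ is required to make $I_s$ normalised. With $L_s:=\LL_{-sJ}$ and $\psi=e^{-\chi_s}$ we have
\begin{equation}\label{conj}
\LL_{-I_s}f=e^{-p(s)}\psi^{-1}L_s(\psi f),
\end{equation}
so the requirement is that $L_s\psi=e^{p(s)}\psi$. To solve this equation we use two general results on bounded operators on a complex Banach space $(\B,\|\cdot\|)$.
\begin{itemize}
\item[(H)] (Hennion \cite{He}.) Suppose the unit ball of $\B$ is totally bounded for a second norm $|\cdot|\le\|\cdot\|$, and that $\|L^nf\|\le\kappa_n\|f\|+C_n|f|$ for all $n$ and $f$. Then each spectral value of $L$ of modulus greater than $\liminf\kappa_n^{1/n}$ is isolated and has a spectral projection of finite rank. In particular it is a pole of the resolvent.
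\item[(K)] (\cite[Section VII.1.3]{Ka}.) Suppose $t\mapsto L_t$ is holomorphic and $\lambda$ is an isolated spectral value of $L_s$ whose projection has rank one. Then for a small circle centred at $\lambda$ and for $t$ near $s$, the operators $\Pi_t:=\frac1{2\pi i}\oint(z-L_t)^{-1}dz$ form a holomorphic family of rank one projections, and $\Pi_t$ commutes with $L_t$.
\end{itemize}

\begin{prop}\label{spectral}
The potential $\chi_s$ exists if and only if $s<s_*$. In that case it is unique up to an additive constant, and $\Fix(\LL_{-I_s}^*)$ consists of a single measure $m_s$. On $(-\infty,s_*)$ the function $p$ is real analytic, and locally $s\mapsto\chi_s\in\COA$ can be chosen real analytic.
\end{prop}

\begin{proof}
If $\chi_s$ exists, then $I_s^{(n)}\ge cn$ for large $n$ by Fact \ref{gibbs}, and so
\[
p(2s)-2p(s)=P(-2I_s)<P(-I_s)=0.
\]
By (\ref{sstar}) this excludes $s\ge s_*$. From now on let $s<s_*$ and $\lambda:=e^{p(s)}$.

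\emph{The main estimate.} Let $\B$ be the space of $f\in\COA$ for which there is a constant $\ell\geq 0$ with
\[
|f(x)-f(y)|\le\ell\,|\pi x-\pi y|\quad\text{whenever }x_0=y_0.
\]
Call the least such constant $\Lip(f)$, and put $\|f\|:=\|f\|_\infty+\Lip(f)$. Then $\B$ is a Banach algebra containing $J$ and all $\1_{[j]}$. By Arzel\`a--Ascoli its unit ball is totally bounded for $\|\cdot\|_\infty$. For $x\in[j]$ we have
\[
L_s^nf(x)=\sum_{w\in\W^n,\ wj\in\W^{n+1}}|\gamma_w'(\pi x)|^sf(wx).
\]
If also $y\in[j]$, then (\ref{mob}) and (\ref{dist}) give
\[
|f(wx)-f(wy)|\le e^{o(n)}\Lip(f)\,|\gamma_w'(\pi x)|\,|\pi x-\pi y|.
\]
For fixed $n$ the weights $|\gamma_w'|^s$ are finitely many smooth functions on $\Sd$. Therefore, with constants $C_n$ whose size is irrelevant,
\[
\|L_s^nf\|\le e^{o(n)}\,\|L_{s+1}^n\1\|_\infty\,\|f\|+C_n\|f\|_\infty.
\]
Since $e^{p(s+1)}<\lambda$, it follows from (\ref{radius}) that (H) applies near $\lambda$. In particular, the resolvent of $L_s$ on $\B$ is meromorphic there.

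\emph{The eigenfunction.} We use the classical argument of Krein and Rutman. For $t>\lambda$ the series $f_t:=\sum_{n\ge0}t^{-n-1}L_s^n\1>0$ is the only solution in $\COA$ of $(t-L_s)f_t=\1$. For $t$ near $\lambda$ it therefore agrees with the resolvent on $\B$ applied to $\1$. Since $L_sf_t\le(t-\|f_t\|_\infty^{-1})f_t$, (P1) gives $\|f_t\|_\infty\ge(t-\lambda)^{-1}$. So $f_t$ has a pole at $\lambda$, of order $k\ge1$ say. Then $\psi:=\lim_{t\downarrow\lambda}(t-\lambda)^kf_t\in\B$ is a non--negative eigenfunction for $\lambda$, and $\psi>0$ by (P2). Thus $\chi_s:=-\log\psi$ is as required.

If $f\in\COA$ is real and $L_sf=\lambda f$, then $f-\min(f/\psi)\psi$ is a non--negative solution of the same equation which has a zero. By (P2) it vanishes identically. So the eigenspace is $\C\psi$, which gives the uniqueness of $\chi_s$. There is no Jordan block, because $|\lambda^{-n}L_s^nf|\le\|f/\psi\|_\infty\psi$ for all $f$ and $n$. Hence the spectral projection at $\lambda$ has rank one, and
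\begin{equation}\label{split}
\B=\C\psi\oplus(\lambda-L_s)\B.
\end{equation}

\emph{The eigenmeasure.} Let $m,m'\in\Fix(\LL^*_{-I_s})$ and $\nu:=\psi^{-1}(m-m')$. Then $\nu(\psi)=0$, and $L_s^*\nu=\lambda\nu$ by (\ref{conj}). So $\nu$ vanishes on $\B$ by (\ref{split}). For $w\in\W^n$ the function $L_s^n\1_{[w]}=\1_{\theta^n[w]}|\gamma_w'\circ\pi|^s$ lies in $\B$. Hence $\nu[w]=0$ for all $w$, that is, $m=m'$.

\emph{Analyticity.} The family $L_tf=L_0(e^{-tJ}f)$, $t\in\C$, is holomorphic on $\B$. By (K), the function $\psi_t:=\Pi_t\psi$ satisfies $L_t\psi_t=\lambda_t\psi_t$, with $\psi_t$ and $\lambda_t$ holomorphic near $s$. For real $t$ the projection $\Pi_t$ commutes with complex conjugation. So for real $t$ near $s$ the function $\psi_t$ is real, and it is positive by continuity. Now (P1) gives $p(t)=\log\lambda_t$, and we can take $\chi_t=-\log\psi_t$.
\end{proof}

The last lemma of this section ensures that the spectrum is not a single point. It is a weak form of the non--arithmeticity of the length spectrum (compare \cite{Ki}), which we prove directly.

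\begin{lem}\label{cohom}
There are no $c\in\R$ and potential $u$ such that $J=c+u\circ\theta-u$.
\end{lem}

\begin{proof}
Suppose there are. Then $p(s)=p(0)-cs$, so $c>0$ by (\ref{signs}). Fix a letter $j$ and put $K:=\pi[j]$. Call $w$ a \emph{loop} if $w_0=j$ and $wj$ is admissible. For every loop,
\begin{equation}\label{loop}
\log|\gamma_w'(\pi y)|=-c|w|+u(wy)-u(y)\qquad(y\in[j]).
\end{equation}
Hence $\gamma_w$ is loxodromic with attracting fixed point $\pi(www\ldots)$. These points are dense in $K$.

Fix a loop $v$ and put $g:=\gamma_v$. Since $g^k(\pi y)\to\pi(vvv\ldots)$ for all $y\in[j]$, the repelling fixed point of $g$ is not in $K$. Conjugate by a M\"obius map $\phi:\Sd\to\R^d\cup\{\infty\}$ so that $g(\xi)=\rho O\xi$ with $0<\rho<1$ and $O$ orthogonal. Then $0\in K\subset\R^d$ and $gK\subset K$, and (\ref{loop}) persists once $\log|\phi'\circ\pi|$ is added to $u$ on $[j]$. As $|g'|$ is constant, so is $u(vy)-u(y)$, and this difference vanishes at $y=vvv\ldots$. Thus $u(y)=\lim_k u(v^ky)$ is constant on $[j]$. By (\ref{loop}), $|\gamma_w'|$ is constant on $K$ for every loop $w$.

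Suppose that $\eta:=\gamma_w^{-1}(\infty)\ne\infty$ for some loop. Then $|\gamma_w'(\xi)|$ is a multiple of $|\xi-\eta|^{-2}$. So for $\xi\in K$ and $k\ge0$ we have $|g^k\xi-\eta|=|\eta|$, that is,
\[
\rho^k|\xi|^2=2\langle O^k\xi,\eta\rangle.
\]
Letting $k\to\infty$ along a sequence with $O^k\to\mathrm{id}$ gives $\langle\xi,\eta\rangle=0$, and then $k=0$ gives $\xi=0$. This is impossible since $K$ is infinite.

So for every loop $\gamma_w$ is a similarity. It fixes $0$, for otherwise the maps $g^k\gamma_wg^{-k}$, $k\ge0$, would be distinct and lie in a compact set of similarities, contrary to discreteness. By density of the attracting fixed points we get $K=\{0\}$, again a contradiction.
\end{proof}

\section{Lyapunov spectra and Hausdorff dimensions for KMS states}\label{sec4}

As in \cite{KSS}, the dimension $\dim_H(\mu)$ of a measure is the infimum of the Hausdorff dimensions of the Borel sets of positive measure. The following is a version of the familiar principle that dimension equals entropy divided by Lyapunov exponent (see e.g.\ \cite{Yo}).

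\begin{lem}\label{dim}
Let $m$ be a probability measure on $\Sigma_A$, and let $\alpha>0$ and $\beta\ge0$. If $\frac1nJ^{(n)}(x)\to\alpha$ and $-\frac1n\log m[x|n]\to\beta$ for $m$--almost every $x$, then $\dim_H(m\circ\pi^{-1})=\beta/\alpha$.
\end{lem}

\begin{proof}
Let $D$ be a Borel set with $m(\pi^{-1}D)>0$. By Egorov's theorem there is a compact $Y\subset\pi^{-1}D$ with $m(Y)>0$ on which both limits are uniform. Since $\pi Y$ is a compact subset of $D$ of positive measure, it suffices to show that $\dim_H(\pi Y)=\beta/\alpha$.

Let $\mathcal V_n:=\{x|n : x\in Y\}$. By Lemma \ref{orbit} (1) and (\ref{dist}), uniformly for $w\in\mathcal V_n$,
\[
m[w]=e^{-n\beta+o(n)},\qquad r_w=e^{-n\alpha+o(n)},\qquad\pi[w]\subset B\bigl(z_w,e^{-n\alpha+o(n)}\bigr).
\]
So $\pi Y$ is covered by at most $e^{n\beta+o(n)}$ balls of radius $e^{-n\alpha+o(n)}$, which gives the upper bound. By Lemma \ref{orbit} (2) with $R=e^{-n\alpha+o(n)}$, a ball $B(\xi,e^{-n\alpha})$ meets $\pi[w]$ for at most $e^{o(n)}$ words $w\in\mathcal V_n$. Hence, uniformly in $\xi\in\Sd$,
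\[
m\bigl(Y\cap\pi^{-1}B(\xi,e^{-n\alpha})\bigr)\le e^{-n\beta+o(n)},
\]
and the mass distribution principle gives the lower bound.
\end{proof}

\begin{thm}\label{main}
Let $G$ be an essentially free Kleinian group with Cuntz--Krieger algebra $\OA$. There are $0\le\alpha_-<\alpha_+<\infty$ and a decreasing real analytic bijection $s:(\alpha_-,\alpha_+)\to(-\infty,s_*)$ with the following properties.
\begin{enumerate}
\item For each $\alpha\in(\alpha_-,\alpha_+)$ there is exactly one $(I_{s(\alpha)},1)$--KMS state $\sigma_{s(\alpha)}$ on $\OA$. Its restriction $m_{s(\alpha)}$ to $\COA$ is a $\theta$--invariant, ergodic, weak $(-I_{s(\alpha)})$--Gibbs measure, and
\[
\sigma_{s(\alpha)}(J)=\alpha,\qquad
\dim_H\bigl(m_{s(\alpha)}\circ\pi^{-1}\bigr)=\frac{\sigma_{s(\alpha)}(J_{s(\alpha)})}{\sigma_{s(\alpha)}(J)}.
\]
\item The interval is maximal. That is, if $I_t$ exists for some $t\in\R$ and $\sigma$ is an $(I_t,1)$--KMS state, then $\sigma(J)\in(\alpha_-,\alpha_+)$.
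\item If $G$ has no parabolic elements, then $\alpha_->0$ and $s_*=\infty$, and the formulae extend to $[\alpha_-,\alpha_+]$ as follows. Let $\sigma_\pm$ be any weak$^*$ accumulation point of $\sigma_{s(\alpha)}$ as $\alpha\to\alpha_\pm$. Then its restriction $m_\pm$ is $\theta$--invariant, and
\[
\sigma_\pm(J)=\alpha_\pm,\qquad
\dim_H\bigl(m_\pm\circ\pi^{-1}\bigr)=\lim_{\alpha\to\alpha_\pm}\frac{\sigma_{s(\alpha)}(J_{s(\alpha)})}{\sigma_{s(\alpha)}(J)}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $s<s_*$. By Proposition \ref{spectral} and Fact \ref{corr} there is exactly one $(I_s,1)$--KMS state $\sigma_s$. Its restriction is $m_s$, which is an invariant, ergodic, weak $(-I_s)$--Gibbs measure by Fact \ref{gibbs}.

We compute the derivatives of $p$ in the usual way (compare \cite[Chapter 4]{PP}). Differentiating $\LL_{-I_s}\1=\1$ twice with respect to $s$ gives $\LL_{-I_s}\dot I_s=0$ and $\LL_{-I_s}(\ddot I_s-\dot I_s^{\,2})=0$, where
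\[
\dot I_s=J+p'(s)+\dot\chi_s-\dot\chi_s\circ\theta.
\]
Integrating against $m_s$, we obtain
\[
m_s(J)=-p'(s),\qquad p''(s)=m_s(\dot I_s^{\,2}).
\]
Since $m_s$ has full support and $\dot I_s\not\equiv0$ by Lemma \ref{cohom}, we have $p''(s)>0$. Moreover $-p'(s)\le\|J\|_\infty$, and $-p'(s)\ge p(s)-p(s+1)>0$ by convexity. So $-p'$ is a decreasing analytic diffeomorphism of $(-\infty,s_*)$ onto a bounded interval $(\alpha_-,\alpha_+)\subset(0,\infty)$. Let $\alpha\mapsto s(\alpha)$ be its inverse. Then $\sigma_{s(\alpha)}(J)=\alpha$, and (2) holds because $I_t$ exists only for $t<s_*$.

For $s=s(\alpha)$, Birkhoff's theorem and the weak Gibbs property show that Lemma \ref{dim} applies to $m_s$, with $\beta=\beta(\alpha):=m_s(I_s)=\sigma_s(J_s)$. This completes the proof of (1).

For (3), note that by (T3) there are $N$ and $c>0$ with $J^{(N)}\ge cN$. Hence $p(s+1)\le p(s)-c$ and $m_s(J)\ge c$, so that $s_*=\infty$ and $\alpha_->0$. Invariance of $m_\pm$ and the equality $\sigma_\pm(J)=\alpha_\pm$ follow by passing to the limit.

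Write $h$ for the entropy. The weak Gibbs property gives $h(m_{s(\alpha)})=\beta(\alpha)$, so $\beta$ is bounded. Since $\beta(\alpha)=\alpha s(\alpha)+p(s(\alpha))$ has derivative $s(\alpha)$, it is monotone near $\alpha_\pm$ and has limits $\beta_\pm$ there. By the variational principle \cite[Theorem 9.10]{Wa}, every invariant probability measure $\nu$ satisfies
\[
0\le h(\nu)\le p(s(\alpha))+s(\alpha)\nu(J)=\beta(\alpha)+s(\alpha)\bigl(\nu(J)-\alpha\bigr).
\]
Let $\alpha\to\alpha_\pm$, so that $s(\alpha)\to\mp\infty$. This shows first that $\nu(J)\in[\alpha_-,\alpha_+]$. It also shows that $h(\nu)\le\beta_\pm$ if $\nu(J)=\alpha_\pm$, because the last term is then eventually negative. On the other hand $h(m_\pm)\ge\beta_\pm$, since entropy is upper semicontinuous on $\Sigma_A$. Both $m_\pm(J)$ and $h(m_\pm)$ are averages over the ergodic components $\nu$ of $m_\pm$ (see \cite[Section 8.1]{Wa} for these properties of entropy). So almost every component has $\nu(J)=\alpha_\pm$ and $h(\nu)=\beta_\pm$.

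By the theorems of Birkhoff and of Shannon--McMillan--Breiman \cite[Chapter 3]{Gr}, for $m_\pm$--almost every $x$ the sequences $\frac1nJ^{(n)}(x)$ and $-\frac1n\log m_\pm[x|n]$ converge to $\nu(J)$ and $h(\nu)$, where $\nu$ is the ergodic component of $x$. Lemma \ref{dim} now gives $\dim_H(m_\pm\circ\pi^{-1})=\beta_\pm/\alpha_\pm$.
\end{proof}

\noindent{\bf Remarks.}

(1) Let $G$ have no parabolic elements. By part (2) of the theorem, no real parameter corresponds to $\alpha_\pm$, so the end point clause of \cite[Theorem 4.1]{KSS} cannot be taken literally. Nor can it be saved by using some other potential at the end points. Indeed, $J$ is H\"older continuous by (T3) and Lemma \ref{orbit} (1), and we have just seen that $\alpha_+$ is the maximum of $\nu(J)$ over all invariant $\nu$. For a H\"older function on a mixing subshift of finite type, the Ma\~n\'e--Conze--Guivarc'h lemma (see \cite{Bo}) provides a potential $u$ with $J\le\alpha_++u\circ\theta-u$. Equality holds on the support of each invariant $\nu$ with $\nu(J)=\alpha_+$. By Lemma \ref{cohom} this support is not all of $\Sigma_A$, so $\nu$ is not a weak Gibbs measure for any potential. The same argument applied to $-J$ deals with $\alpha_-$. We do not claim that the accumulation points $\sigma_\pm$ are unique.

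(2) If $G$ has parabolic elements, then $s_*$ is known to be the exponent of convergence of $G$ (see \cite{KS}). The proof above does not need this value, since the interval $(\alpha_-,\alpha_+)$ is already determined by its maximality.

\end{document}
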